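\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}

\begin{document}

\title[A short proof of the Fountain Theorem]{A short proof of the Fountain Theorem for lower semicontinuous functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the Fountain Theorem of Alves, Molica Bisci and da Silva, which concerns functionals of the form $C^1$ plus convex lower semicontinuous that are invariant under a compact group. The proof uses no deformation lemma and no auxiliary minimax class. Ekeland's principle is applied directly to the maps with fixed boundary values, and the required competitor is a convex combination of two such maps. Two hypotheses of the original statement, the compatibility of the convex part with the action and the finiteness of the minimax levels, are not needed.
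\end{abstract}

\maketitle

\section{Introduction}

The Fountain Theorem of Bartsch \cite{Bartsch} (see also \cite[Theorem 3.6]{Willem}) produces an unbounded sequence of critical values for a symmetric functional of class $C^1$. It is one of the usual ways of finding infinitely many solutions of an elliptic problem. In 2010, Dai \cite{Dai} extended it to locally Lipschitz functionals, and in 2025, Songo-Colin \cite{Songo} treated continuous functionals by means of the weak slope.

Many energies, such as those of variational inequalities or of logarithmic Schr\"odinger equations, are not continuous and take the value $+\infty$. In 1986, Szulkin \cite{Szulkin} built a critical point theory for the following class of functionals on a real Banach space $X$:
\begin{itemize}
\item[$(H_0)$] \textit{$I=\Phi+\Psi$, where $\Phi\in C^1(X,\R)$ and $\Psi:X\to(-\infty,\infty]$ is convex, lower semicontinuous and not identically $\infty$.}
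\end{itemize}
Ji-Szulkin \cite{Ji-Szulkin} carried out the fountain argument for a logarithmic functional of this kind. In 2023, Alves-Molica Bisci-da Silva \cite[Theorem 3.6]{ABS} obtained the Fountain Theorem for the class $(H_0)$ and for admissible actions of compact groups.

The levels in that theorem are $c_k=\inf_\gamma\sup I\circ\gamma$, where $\gamma$ runs over the equivariant maps on a finite dimensional ball that fix its boundary. The difficulty is that $I\circ\gamma$ is only lower semicontinuous. Points where it is close to its supremum may accumulate at the boundary, even though $I$ is low on the boundary, and so a deformation cannot simply be cut off there. Following Szulkin, the proof in \cite{ABS} lets the boundary move. It takes a sharpened form of the deformation lemma \cite[Proposition 2.3]{Szulkin} and derives an equivariant version of it. It then enlarges the class of maps by a homotopy condition, shows that the enlarged class has the same minimax level and is complete, and finally applies Ekeland's principle.

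Other approaches to minimax theorems of this type also pass through deformation results. This is the case in Byeon-Ikoma-Malchiodi-Mari \cite{BIMM}, in the recent extension of the index theorems of \cite{ABS} by da Silva-Pimenta-Pontes \cite{SPP}, and in the theory of the weak slope, where a lower semicontinuous functional is replaced by a continuous one on its epigraph (see \cite{DM, Corvellec}). This leads to the following question.

\medskip
\noindent\textbf{Question}: Can the Fountain Theorem for $I\in(H_0)$ be proved with the boundary kept fixed and without any deformation lemma?
\medskip

We show that it can; see Theorem \ref{Fountain}. The proof works with the partial linearization
$$
L(u,v):=\Phi(u)+\langle\Phi'(u),v-u\rangle+\Psi(v),
$$
which is continuous in $u$ and convex in $v$. Let $\gamma$ be a map given by Ekeland's principle, and let $m=\sup I\circ\gamma$. If no point on $\gamma$ at height $m$ is almost critical, then each $x$ admits a vector $v$ for which $L(\gamma(x),v)$ is below $m$ by a definite margin. By continuity in the first variable, the same $v$ serves for the points near $x$. Near the boundary we use instead the radial projection of $x$, and this removes the difficulty described above. By convexity in the second variable, these choices can be glued and averaged into a second map $\eta$ \emph{of the same class}. A short step from $\gamma$ towards $\eta$ then contradicts the choice of $\gamma$.

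The tools are classical. The use of Ekeland's principle on a space of paths goes back to Aubin-Ekeland \cite{AE} and Shi \cite{Shi}, and for the class $(H_0)$ to \cite{Szulkin}. Moving along segments in order to exploit the convexity of $\Psi$ is the mechanism behind Szulkin's deformation lemma. The function $L$ is familiar from the conditional gradient method of Mine-Fukushima \cite{MF}, the gluing is Browder's selection argument \cite{Browder}, and Haar averaging is used as in \cite{Willem, ABS}. What we add is the selection with prescribed boundary values in Lemma \ref{Selection} and its use in Theorem \ref{Minimax}. Beyond basic functional analysis, we quote only Ekeland's principle and the existence of the Haar measure.

Section 2 fixes the definitions and records an elementary inequality for $L$. In Section 3 we prove the selection lemma, a minimax principle and the Fountain Theorem.

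\medskip
\noindent\textbf{Notation.} Throughout the paper:
\begin{itemize}
\item[$\bullet$] $(X,\|\cdot\|)$ is a real Banach space, with dual $(X^*,\|\cdot\|_*)$ and pairing $\langle\cdot,\cdot\rangle$;
\item[$\bullet$] $D(I):=\{u\in X:\,I(u)<\infty\}$;
\item[$\bullet$] $Id$ is the identity map, and l.s.c. stands for lower semicontinuous.
\end{itemize}

\section{Critical points, symmetry and auxiliary facts}

\subsection{The class $(H_0)$ and its partial linearization}

We use the notions of \cite{Szulkin}, as does \cite{ABS}.

\begin{definition}\label{cp}
Let $I=\Phi+\Psi\in(H_0)$ and $c\in\R$.
\begin{itemize}
\item[$i)$] A point $u\in D(I)$ is critical if $\langle\Phi'(u),v-u\rangle+\Psi(v)-\Psi(u)\geq0$ for all $v\in X$.
\item[$ii)$] A sequence $(u_n)\subset D(I)$ is a $({\rm PS})_c$ sequence if $I(u_n)\to c$ and, for some $\varepsilon_n\to0^+$,
$$
\langle\Phi'(u_n),v-u_n\rangle+\Psi(v)-\Psi(u_n)\geq-\varepsilon_n\|v-u_n\|\quad\forall v\in X.
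$$
\item[$iii)$] $I$ satisfies the $({\rm PS})_c$ condition if every $({\rm PS})_c$ sequence has a convergent subsequence.
\end{itemize}
\end{definition}

The function $L:X\times X\to(-\infty,\infty]$ defined in the Introduction clearly has the following properties:
\begin{itemize}
\item[$(L_1)$] $L(u,u)=I(u)$, and $L(u,\cdot)$ is convex and l.s.c., for every $u\in X$;
\item[$(L_2)$] $L(\cdot,v)$ is finite and continuous if $v\in D(I)$, and it is identically $\infty$ otherwise.
\end{itemize}
The left-hand sides in Definition \ref{cp} are $L(u,v)-I(u)$ and $L(u_n,v)-I(u_n)$, respectively.

\begin{lemma}\label{Segment}
Let $K\subset X$ be compact and nonempty, and set
$$
\omega(s):=\sup\{\|\Phi'(u+h)-\Phi'(u)\|_*:\,u\in K,\ \|h\|\leq s\}.
$$
Then $\omega(s)\to0$ as $s\to0^+$, and
$$
I(u+t(v-u))\leq(1-t)I(u)+tL(u,v)+s\,\omega(s)
$$
whenever $u\in K$, $v\in X$, $t\in(0,1)$ and $t\|v-u\|\leq s$.
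\end{lemma}

\begin{proof}
The first assertion holds because $\Phi'$ is continuous and $K$ is compact. For the second one, add the mean value inequality and the convexity inequality
\begin{align*}
\Phi(u+t(v-u))&\leq\Phi(u)+t\langle\Phi'(u),v-u\rangle+s\,\omega(s),\\
\Psi(u+t(v-u))&\leq(1-t)\Psi(u)+t\Psi(v).\qedhere
\end{align*}
\end{proof}

We need Ekeland's principle \cite{Ekeland} in its weak form.

\begin{theorem}\label{EVP}
Let $(M,d)$ be a complete metric space and let $\varphi:M\to(-\infty,\infty]$ be l.s.c., with $\inf_M\varphi\in\R$. For each $\varepsilon>0$ there is $\gamma\in M$ such that $\varphi(\gamma)\leq\inf_M\varphi+\varepsilon$ and
$$
\varphi(\eta)\geq\varphi(\gamma)-\varepsilon\, d(\eta,\gamma)\quad\forall\eta\in M.
$$
\end{theorem}

\subsection{Actions of compact groups}

From now on, $G$ is a compact group acting isometrically on $X$. This means that the action $(g,u)\mapsto gu$ is continuous and that each $g$ acts as a linear isometry. A set $A$ is \emph{invariant} if $gA=A$, a functional $f$ is \emph{invariant} if $f(gu)=f(u)$, and a map $\gamma$ on an invariant set is \emph{equivariant} if $\gamma(gu)=g\gamma(u)$, in each case for all $g\in G$. If $\Phi$ is invariant, the chain rule gives $\langle\Phi'(gu),gh\rangle=\langle\Phi'(u),h\rangle$. Hence:
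\begin{itemize}
\item[$(L_3)$] if $\Phi$ and $\Psi$ are invariant, then $L(gu,gv)=L(u,v)$ for all $g\in G$ and $u,v\in X$.
\end{itemize}

Let $\mu$ be the Haar measure of $G$, that is, its left invariant Radon probability measure. A continuous map $f:G\to X$ has a Bochner integral, and by the Hahn-Banach separation theorem
\begin{equation}\label{Barycenter}
\int_Gf\,d\mu\in C\quad\text{whenever $C\subset X$ is closed and convex and $f(G)\subset C$.}
\end{equation}
If $A\subset X$ is compact and invariant and $\zeta\in C(A,X)$, then
\begin{equation}\label{Average}
\zeta^G(x):=\int_Gg\,\zeta(g^{-1}x)\,d\mu(g),\quad x\in A,
\end{equation}
is continuous by dominated convergence, and it is equivariant by the left invariance of $\mu$.

\begin{definition}
A linear action of $G$ on a finite dimensional space $Y$ is admissible if, for every $k\geq2$ and every bounded invariant open set $U\subset Y^k$ containing $0$, each continuous equivariant map $\partial U\to Y^{k-1}$ has a zero. Here $G$ acts diagonally on the powers of $Y$.
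\end{definition}

For instance, the antipodal action of $\mathbb Z_2$ on $\R$ is admissible by the Borsuk-Ulam theorem. The symmetry hypothesis of the Fountain Theorem is:
\begin{itemize}
\item[$(G_0)$] \textit{$X=\overline{\bigoplus_{j\geq1}X_j}$, where the $X_j$ are invariant subspaces, all equivariantly isomorphic to one finite dimensional space $Y$ on which $G$ acts admissibly.}
\end{itemize}

\section{A selection lemma and the Fountain Theorem}

In this section, $I=\Phi+\Psi\in(H_0)$, with $\Phi$ and $\Psi$ invariant.

\subsection{A minimax principle with fixed boundary values}

Fix a finite dimensional invariant subspace $E\neq\{0\}$ of $X$ and a radius $\rho>0$. Put
$$
B:=\{x\in E:\,\|x\|\leq\rho\},\qquad S:=\{x\in E:\,\|x\|=\rho\},
$$
$$
\Theta:=\{\gamma\in C(B,X):\,\gamma\text{ is equivariant and }\gamma|_S=Id\},
$$
and
$$
a:=\sup_{x\in S}I(x),\qquad c:=\inf_{\gamma\in\Theta}\,\sup_{x\in B}I(\gamma(x)).
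$$

\begin{lemma}\label{Selection}
Let $\gamma\in\Theta$, $\lambda>0$ and $a<m<\infty$, and define
$$
F(x,v):=L(\gamma(x),v)+\lambda\|v-\gamma(x)\|,\quad x\in B,\ v\in X.
$$
If for each $y\in B$ there is $v_y\in X$ with $F(y,v_y)<m$, then there is $\eta\in\Theta$ such that
$$
\sup_{x\in B}F(x,\eta(x))<m.
$$
\end{lemma}

\begin{proof}
We first show that each $y\in B$ has a neighbourhood $U$, open in $B$, and a map $\sigma\in C(U,X)$ with
\begin{equation}\label{Local}
\sigma=Id\ \text{ on }U\cap S\qquad\text{and}\qquad\sup_{x\in U}F(x,\sigma(x))<m.
\end{equation}
If $y\notin S$, take $\sigma\equiv v_y$. By $(L_2)$, any small enough $U$ disjoint from $S$ will do. If $y\in S$, take $\sigma(x):=\rho x/\|x\|$. Then $\sigma(x)\in S\subset D(I)$, and in the difference
\begin{align*}
F(x,\sigma(x))-I(\sigma(x))={}&\Phi(\gamma(x))-\Phi(\sigma(x))\\
&+\langle\Phi'(\gamma(x)),\sigma(x)-\gamma(x)\rangle+\lambda\|\sigma(x)-\gamma(x)\|
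\end{align*}
the terms in $\Psi$ have cancelled. This difference is therefore continuous on $B\setminus\{0\}$, and it vanishes at $y$ because $\gamma(y)=\sigma(y)=y$. Since $I(\sigma(x))\leq a<m$, we get \eqref{Local} for small $U$.

Cover the compact set $B$ by finitely many such sets $U_i$, with maps $\sigma_i$, and let $m'<m$ be the largest of the corresponding suprema in \eqref{Local}. By $(L_1)$ and $(L_3)$, the sets
$$
C(x):=\{v\in X:\,F(x,v)\leq m'\},\quad x\in B,
$$
are closed and convex, and $gC(x)=C(gx)$. Let $(\theta_i)$ be a continuous partition of unity on $B$ with ${\rm supp}\,\theta_i\subset U_i$. The map $\zeta:=\sum_i\theta_i\sigma_i$ is continuous, equals $Id$ on $S$, and satisfies $\zeta(x)\in C(x)$ for all $x\in B$. Thus $g\,\zeta(g^{-1}x)$ belongs to $C(x)$ for every $g\in G$, and it equals $x$ when $x\in S$. By \eqref{Barycenter} and \eqref{Average}, the map $\eta:=\zeta^G$ lies in $\Theta$, and $\eta(x)\in C(x)$ for all $x\in B$.
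\end{proof}

\begin{theorem}\label{Minimax}
Assume that $a<\infty$. Then $c<\infty$. If moreover $c>a$, then:
\begin{itemize}
\item[$i)$] for each $\varepsilon>0$ there is $u\in X$ with $c\leq I(u)\leq c+\varepsilon$ and
\begin{equation}\label{Almost}
L(u,v)+2\varepsilon\|v-u\|\geq I(u)\quad\forall v\in X;
\end{equation}
\item[$ii)$] if $I$ satisfies the $({\rm PS})_c$ condition, then $c$ is a critical value of $I$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\Phi$ is bounded on $B$, the functional $\Psi$ is bounded above on $S$, and by convexity also on $B$. Testing with $Id\in\Theta$ gives $c<\infty$. From now on, let $c>a$.

Part $i)$. The set $\Theta$ is closed in $C(B,X)$, hence complete for the uniform distance $d$. The functional $\varphi(\gamma):=\sup_{x\in B}I(\gamma(x))$ is l.s.c. on $\Theta$, being a supremum of l.s.c. functionals. Theorem \ref{EVP} gives $\gamma\in\Theta$ such that $m:=\varphi(\gamma)\in[c,c+\varepsilon]$ and
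\begin{equation}\label{Ekeland}
\varphi(\beta)\geq m-\varepsilon\,d(\beta,\gamma)\quad\forall\beta\in\Theta.
\end{equation}
Define $F$ as in Lemma \ref{Selection}, with $\lambda=2\varepsilon$. It is enough to find $y\in B$ such that $F(y,v)\geq m$ for all $v\in X$. Indeed, the point $u:=\gamma(y)$ then satisfies $m\geq I(u)=F(y,u)\geq m$, so $I(u)=m$ and \eqref{Almost} holds.

Suppose that there is no such $y$. As $m\geq c>a$, Lemma \ref{Selection} provides $\eta\in\Theta$ and $\delta>0$ with $F(x,\eta(x))\leq m-2\varepsilon\delta$ on $B$. In other words,
$$
L(\gamma(x),\eta(x))\leq m-2\varepsilon\,w(x)\quad\forall x\in B,\qquad\text{where}\quad w(x):=\|\eta(x)-\gamma(x)\|+\delta.
$$
For $0<s<\delta$, set
$$
\gamma_s(x):=\gamma(x)+\frac{s}{w(x)}\big(\eta(x)-\gamma(x)\big).
$$
The function $w$ is continuous and invariant, and $\eta=\gamma$ on $S$. Hence $\gamma_s\in\Theta$, and clearly $d(\gamma_s,\gamma)\leq s$. Lemma \ref{Segment}, with $K=\gamma(B)$ and $t=s/w(x)\in(0,1)$, gives
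$$
I(\gamma_s(x))\leq(1-t)m+t\big(m-2\varepsilon\,w(x)\big)+s\,\omega(s)=m-2\varepsilon s+s\,\omega(s)\quad\forall x\in B.
$$
On the other hand, $\varphi(\gamma_s)\geq m-\varepsilon s$ by \eqref{Ekeland}. So $\omega(s)\geq\varepsilon$ for all $s\in(0,\delta)$, which contradicts $\omega(s)\to0$.

Part $ii)$. The points $u_n$ given by $i)$ with $\varepsilon=1/n$ form a $({\rm PS})_c$ sequence, so that $u_n\to u$ along a subsequence. By $(L_2)$ we may pass to the limit in \eqref{Almost}, and we get $L(u,v)\geq c$ for all $v\in X$. In particular,
$$
c\leq L(u,u)=I(u)\leq\liminf I(u_n)=c.
$$
Thus $I(u)=c$ and $L(u,v)-I(u)\geq0$ for all $v\in X$, that is, $u$ is a critical point at level $c$.
\end{proof}

\subsection{The Fountain Theorem}

Assume $(G_0)$. For $k\geq1$ and given radii $\rho_k>r_k>0$, put
$$
Y_k:=\bigoplus_{j=1}^kX_j,\qquad Z_k:=\overline{\bigoplus_{j\geq k}X_j},
$$
$$
B_k:=\{u\in Y_k:\,\|u\|\leq\rho_k\},\qquad N_k:=\{u\in Z_k:\,\|u\|=r_k\}.
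$$
Let $\partial B_k$ be the boundary of $B_k$ in $Y_k$, and let
$$
\Theta_k:=\{\gamma\in C(B_k,X):\,\gamma\text{ is equivariant and }\gamma|_{\partial B_k}=Id\}.
$$
The next lemma is the classical Intersection Lemma (see \cite{Bartsch} and \cite[Lemma 3.4]{Willem}), which does not involve the functional. We include the usual argument, with the details needed in a general Banach space.

\begin{lemma}\label{Intersection}
If $k\geq2$ and $\gamma\in\Theta_k$, then $\gamma(B_k)\cap N_k\neq\emptyset$.
\end{lemma}

\begin{proof}
No nonzero vector of $Y$ is fixed by $G$, since a constant map with that value would violate admissibility. So the bounded operator $u\mapsto\int_Ggu\,d\mu(g)$, which sends each $X_j$ to fixed vectors of $X_j$, vanishes on every $X_j$ and therefore on $X$. Applying it to the fixed vector $\gamma(0)$, we find $\gamma(0)=0$.

The subspace $Y_{k-1}+Z_k$ is dense, and it is closed because $\dim Y_{k-1}<\infty$. Hence it equals $X$. Let $W$ be the orthogonal complement of $Y_{k-1}\cap Z_k$ in $Y_{k-1}$ with respect to an invariant inner product, obtained by averaging any inner product over $G$. Then $X=W\oplus Z_k$, with both summands closed and invariant. The projection $P:X\to W\subset Y_{k-1}$ with kernel $Z_k$ is thus continuous and equivariant.

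The set $U:=\{x\in B_k:\,\|\gamma(x)\|<r_k\}$ is bounded and invariant, contains $0$, and does not meet $\partial B_k$. So it is open in $Y_k\cong Y^k$, and $\|\gamma\|=r_k$ on $\partial U$. By admissibility, $P\circ\gamma:\partial U\to Y_{k-1}\cong Y^{k-1}$ vanishes at some $x$. This means that $\gamma(x)\in N_k$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Fountain Theorem]\label{Fountain}
Assume $(G_0)$, and let $I=\Phi+\Psi\in(H_0)$, with $\Phi$ and $\Psi$ invariant, satisfy the $({\rm PS})_c$ condition for every $c>0$. Suppose that there are radii $\rho_k>r_k>0$ such that
\begin{itemize}
\item[$i)$] $a_k:=\displaystyle\sup_{u\in Y_k,\,\|u\|=\rho_k}I(u)\leq0$ for every $k\geq2$;
\item[$ii)$] $b_k:=\displaystyle\inf_{u\in Z_k,\,\|u\|=r_k}I(u)\to\infty$ as $k\to\infty$.
\end{itemize}
Then the levels
$$
c_k:=\inf_{\gamma\in\Theta_k}\,\sup_{u\in B_k}I(\gamma(u)),\quad k\geq2,
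$$
satisfy $b_k\leq c_k<\infty$, and $c_k$ is a critical value of $I$ whenever $b_k>0$. In particular, for all large $k$ there is a critical point $u_k$ with $I(u_k)=c_k$, and $c_k\to\infty$.
\end{theorem}

\begin{proof}
Lemma \ref{Intersection} gives $c_k\geq b_k$. We apply Theorem \ref{Minimax} with $E=Y_k$ and $\rho=\rho_k$. Since $a_k\leq0$, the level $c_k$ is finite. If $b_k>0$, then $c_k>0\geq a_k$, and so $c_k$ is a critical value. The last assertion follows from $ii)$.
\end{proof}

\begin{remark}
Theorem \ref{Fountain} contains \cite[Theorem 3.6]{ABS}, with the same minimax levels. That statement assumes, in addition, the Palais-Smale condition at all levels, the finiteness of the $c_k$, and the \emph{compatibility} of $\Psi$ with the action, which is Jensen's inequality $\Psi(\int_Gf\,d\mu)\leq\int_G\Psi(f)\,d\mu$ for certain continuous maps $f:G\to X$. We did not use compatibility. In fact it always holds in the class $(H_0)$, because $\Psi$ is the supremum of its continuous affine minorants.
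\end{remark}

\end{document}
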